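\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal $\cR$-Bounds for Poisson Operators]{Optimal Bounds and
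$\cR$-Bounds for Poisson Operators with Boundary Data of Negative Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poisson operators of parameter-elliptic boundary value problems
on the half-space in spaces of mixed scales. We give necessary and sufficient
conditions for these operators to be bounded, and for them to be $\cR$-bounded
with the same decay in the spectral parameter as their norms. When the latter
fails, the loss is a power of the logarithm, and we determine the critical
exponent. The results hold for all Lopatinskii-Shapiro systems with
operator-valued coefficients. As an application, we settle the limiting case of
the time regularity in the parabolic problem.
\end{abstract}

\maketitle

\section{Introduction}

Boundary noise and dynamic boundary conditions lead to boundary data outside the
classical trace spaces. Such data have been treated by means of power weights
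(\cite{DR,HL}) and by means of spaces with different smoothness in tangential
and normal directions (\cite{DPRS,H}). In both approaches one has to understand
the problem
\begin{equation}\label{eq:BVP}
\begin{aligned}
 \lambda u-A(D)u&=0&&\text{in }\R^n_+,\\
 B_j(D)u&=g_j&&\text{on }\R^{n-1}\quad(j=1,\ldots,m),
\end{aligned}
\end{equation}
where $A$ has order $2m$, $B_j$ has order $m_j$ and $u$ takes values in a Banach
space $E$. Its solution is $u=\sum_j\Poi_j(\lambda)g_j$, with the Poisson
operators $\Poi_j(\lambda)$. For parabolic problems one needs $\cR$-bounds for
these operators as $|\lambda|\to\infty$.

Our starting point is the main theorem of Hummel \cite[Theorem 4.16]{H}. Let
$\sA^s$ be a weighted Bessel potential, Besov or Triebel-Lizorkin space of
$E$-valued distributions on $\R^{n-1}$, with parameters $p_0,q_0$. Let $r>-1$
and put
\[
 \nu=m_j-k+\tfrac{1+r}{p},\qquad \kappa=\nu-[t-s]_+ .
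\]
Hummel shows that for $t-s<\nu$ the operators
\begin{equation}\label{eq:family}
 |\lambda|^{\kappa/2m}\Poi_j(\lambda)\colon \sA^s\to W^k_p(\R_+,x_n^r;\sA^t)
\end{equation}
are uniformly bounded, and that they become $\cR$-bounded after multiplication
by $|\lambda|^{-\epsilon}$. He removes the $\epsilon$ if $p$ exceeds $p_0$, $q_0$
and the cotype of $E$, and in some cases of equality. He also shows that it
cannot be removed for the Dirichlet Laplacian if $t=s$ and $p<2$. In
\cite[Remark 4.14]{H} he suggests that the estimate without loss requires the
tangential space to have cotype $p$.

We determine the optimal form of this theorem. Let $q_E$ be the infimum of the
cotypes of $E$, so that $q_\C=2$, and define $q_*$ by the following table.
\[
\begin{array}{c|ccc}
 & t<s & t=s & t>s\\ \hline
 B_{p_0,q_0} & \max\{p_0,q_E\} & \max\{p_0,q_0,q_E\} & q_0\\
 F_{p_0,q_0} & \max\{p_0,q_E\} & \max\{p_0,q_0,q_E\} & \max\{p_0,q_0\}\\
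 H_{p_0} & \max\{p_0,q_E\} & \max\{p_0,q_E\} & \max\{p_0,q_E\}
\end{array}
\]
We show that the family \eqref{eq:family} is $\cR$-bounded if and only if
$p\geq q_*$ and, whenever the entry of the table contains $q_E$, the space $E$
has cotype $p$. If this fails, then the family becomes $\cR$-bounded after
division by $\log^\theta(2+|\lambda|)$ if and only if
\[
 \theta>\frac1p-\frac1{q_*}.
\]
So Hummel's suggestion is correct for $t=s$, for every boundary system, but it
is false for $t<s$ and for $t>s$. We also characterize boundedness in the
limiting case $t-s=\nu$, where the same $\cR$-bounds hold. All of this remains
true for Bessel potential, Besov and Triebel-Lizorkin spaces of any real order,
and for Lorentz spaces, in normal direction. The precise statements are
Theorem~\ref{thm:main} and Corollary~\ref{cor:log}.

The proof rests on a two-sided estimate for random sums of Poisson operators in
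which the boundary system enters only through the numbers $m$ and $m_j$. The
three columns of the table reflect which tangential frequencies carry the norm:
those of size $1$, all those up to $|\lambda|^{1/2m}$, or those of size
$|\lambda|^{1/2m}$.

The sections have the following content.
\begin{itemize}
 \item Section~\ref{sec:prelim} collects the known facts on random sums and
 weighted spaces which we use.
 \item Section~\ref{sec:dyadic} contains dyadic estimates in tangential and in
 normal direction. They do not involve the boundary value problem.
 \item In Section~\ref{sec:poisson} we prove the two-sided estimate and the main
 theorem.
 \item In Section~\ref{sec:appl} we draw the consequences for elliptic and
 parabolic problems.
\end{itemize}

\subsection*{Comments on the Scope}
As in \cite{H}, we treat constant coefficients on the half-space. We do not
discuss the resolvent with homogeneous boundary conditions; see \cite{Ro} and
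the references there for recent results on the Laplacian. Besides logarithms, we
allow arbitrary correction factors which are constant on dyadic annuli. For
those, our upper and lower bounds agree unless $q_*=q_E$ and $E$ does not have
cotype $q_E$. This exception does not affect the two characterizations above.

\subsection*{Comparison To Other Works}
Apart from \cite{H}, the closest work is that of Denk, Lindemulder and Seiler
\cite{DLS}. They prove $\cR$-bounds for scalar-valued Poisson operators in
Besov, Sobolev, weak $L_p$ and weighted spaces. In the scalar case their results
overlap with the sufficiency part of ours, and the idea of using weak $L_p$
spaces is theirs. They also treat symbol classes and target spaces which are not
covered here. To our knowledge, the characterization of $\cR$-boundedness and
the optimal logarithmic exponent are new, also for the scalar Dirichlet
Laplacian.

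For a single Poisson operator, it is classical that the natural data spaces are
Besov spaces; see \cite{GK,J} and, for weighted or anisotropic spaces,
\cite{DPRS,HL}. The connection between cotype and embeddings into Besov spaces
appears in \cite{KNVW}, and the role of cotype for $\cR$-bounds in \cite{HV}. We
borrow two ideas. The reduction of a holomorphic family to dyadic values of the
parameter goes back to Weis \cite{W}. The idea of isolating one term of a random
sum on each dyadic interval in normal direction is taken from
\cite[Proposition 4.13]{H}, where a discussion with Veraar is acknowledged.

\subsection*{Notations and Assumptions}
Let $n\geq2$ and let $E\neq\{0\}$ be a complex Banach space. We write $x$ for the
tangential variable, $\xi$ for its dual variable and $y=x_n$ for the normal
variable. Further, $[c]_+=\max\{c,0\}$ and
$\Sigma_\phi=\{z\in\C\setminus\{0\}:|\arg z|<\phi\}$. Let
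\[
 A(D)=\sum_{|\alpha|=2m}a_\alpha D^\alpha,\qquad
 B_j(D)=\sum_{|\alpha|=m_j}b^j_\alpha D^\alpha\qquad(0\le m_j<2m)
\]
with coefficients in $\cB(E)$. The following assumptions hold throughout.

\begin{assumption}[Ellipticity and Lopatinskii-Shapiro condition]\label{ass:LS}
There is $\phi'\in(0,\pi)$ such that the following holds with
$Z:=(\R^{n-1}\times\overline{\Sigma}_{\phi'})\setminus\{(0,0)\}$.
\begin{enumerate}[(a)]
 \item $\lambda-A(\xi,\eta)$ is invertible for all
 $(\xi,\eta)\in\R^n\setminus\{0\}$ and $\lambda\in\overline\Sigma_{\phi'}$.
 \item For all $(\xi,\lambda)\in Z$ and $e_1,\ldots,e_m\in E$ the problem
 \[
  \lambda v-A(\xi,D_y)v=0\quad(y>0),\qquad B_j(\xi,D_y)v(0)=e_j\quad(j=1,\ldots,m)
 \]
 has exactly one solution with $v(y)\to0$ as $y\to\infty$.
\end{enumerate}
We fix $\phi\in(0,\phi')$ and $\sigma>0$.
\end{assumption}

This is the standard form of the conditions in \cite{DHP}, on which \cite{H} is
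based. It includes $\lambda=0$ for $\xi\ne0$.

\begin{assumption}[Tangential spaces]\label{ass:tan}
The scale $\sA^s$, $s\in\R$, is one of the following.
\begin{enumerate}[(a)]
 \item $H^s_{p_0}(\R^{n-1},w;E)$, with $p_0\in(1,\infty)$, $w\in A_{p_0}$ and $E$
 a UMD space.
 \item $B^s_{p_0,q_0}(\R^{n-1},w;E)$ or $F^s_{p_0,q_0}(\R^{n-1},w;E)$, with
 $p_0\in[1,\infty)$, $q_0\in[1,\infty]$ and $w\in A_\infty$.
 \item The dual $\mathcal B^s_{p_0,q_0}$ of $B^{-s}_{p_0',q_0'}(\R^{n-1},w';E')$
 or the dual $\mathcal F^s_{p_0,q_0}$ of $F^{-s}_{p_0',q_0'}(\R^{n-1},w';E')$,
 with $p_0,q_0\in(1,\infty)$, $w'\in A_\infty$ and $E$ a UMD space.
\end{enumerate}
\end{assumption}

These are the five scales of \cite{H}. We associate with them the sets
\begin{align*}
 Q_-&:=\{q\in[p_0,\infty]: E\text{ has cotype }q\},\\
 Q_+&:=\begin{cases}
  [q_0,\infty]&\text{for }B\text{ and }\mathcal B,\\
  [\max\{p_0,q_0\},\infty]&\text{for }F\text{ and }\mathcal F,\\
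  Q_-&\text{for }H,
 \end{cases}
\end{align*}
and we put $q_\pm:=\inf Q_\pm$. Both sets contain $\infty$.

\begin{assumption}[Normal spaces]\label{ass:nor}
Let $r>-1$, $p_1\in[1,\infty)$ and $q_1\in[1,\infty]$. For a Banach space $X$,
we denote by $\sB^k(X)$ one of the following spaces of $X$-valued distributions
on $\R_+$ with the weight $y^r$.
\begin{enumerate}[(a)]
 \item $W^k_{p_1}$ with $k\in\N_0$, or $F^k_{p_1,q_1}$ with $k\in\R$, or
 $H^k_{p_1}$ with $k\in\R$, $p_1>1$ and $r<p_1-1$. In these cases $p:=p_1$.
 \item $B^k_{p_1,q_1}$ with $k\in\R$, or the Lorentz space $L_{p_1,q_1}$ with
 $k=0$ and $p_1>1$. In these cases $p:=q_1$.
\end{enumerate}
The spaces $H$, $B$, $F$ are defined by restriction from $\R$ with the weight
$|y|^r$.
\end{assumption}

Finally, we set
\[
 \gamma:=\frac{1+r}{p_1},\qquad \nu:=\nu_j:=m_j-k+\gamma,\qquad
 \frac1{q^\sharp}:=\Big[\frac1p-\frac1q\Big]_+\quad(q\in[1,\infty]).
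\]
Implicit constants may depend on the system, on the spaces and on $\phi,\sigma$.
They never depend on the functions, on the dyadic indices or on the length of a
sum.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random Sums and Cotype}
We refer to \cite[Chapters 6--8]{HNVW}. Let $(\epsilon_l)$ be a Rademacher
sequence. All random sums below are finite. The $\cR$-bound $\cR(\mathcal T)$ of
a set of operators is the least $C$ such that
$\E\|\sum\epsilon_lT_lx_l\|\le C\,\E\|\sum\epsilon_lx_l\|$ for all
$T_l\in\mathcal T$ and all $x_l$. We use Kahane's contraction principle, the
Kahane-Khintchine inequalities and L\'evy's inequality
$\E\max_h\|\sum_{l<h}\epsilon_lx_l\|\le2\,\E\|\sum_l\epsilon_lx_l\|$. Deleting
terms from a random sum does not increase its moments. In particular,
\begin{equation}\label{eq:single}
 \|x_{l_0}\|\le\E\Big\|\sum_l\epsilon_lx_l\Big\|.
\end{equation}
All these facts also hold for seminorms.

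\begin{lemma}\label{lem:trunc}
Let $|\cdot|_h$, $h\in\N_0$, be seminorms, $U=\sum_l\epsilon_lx_l$ and
$U_h=\sum_{l<h}\epsilon_lx_l$. For $p\in[1,\infty]$ we have
\[
 \big\|(\E|U|_h)_h\big\|_{\ell^p}+\E\big\|(|U_h|_h)_h\big\|_{\ell^p}
 \lesssim\E\big\|(|U|_h)_h\big\|_{\ell^p}.
\]
\end{lemma}
\begin{proof}
The first term is estimated by the triangle inequality. For the second one and
$p<\infty$, sum the inequalities $\E|U_h|_h^p\le\E|U|_h^p$ and use the
Kahane-Khintchine inequalities. For $p=\infty$, apply L\'evy's inequality to the
seminorm $\sup_h|\cdot|_h$.
\end{proof}

A Banach space $X$ has cotype $q$ if
$\|(x_l)\|_{\ell^q(X)}\lesssim\E\|\sum\epsilon_lx_l\|$, and type $q'$ if
$\E\|\sum\epsilon_lx_l\|\lesssim\|(x_l)\|_{\ell^{q'}(X)}$. Every space has cotype
$\infty$, and no nonzero space has cotype $q<2$. We need the following facts.
\begin{enumerate}[(C1)]
 \item If $X$ has cotype $q$ and $1\le p_0\le q$, then $L_{p_0}(S;X)$ has cotype
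 $q$. If $X$ has type $q'$ and $q'\le p_0<\infty$, then $L_{p_0}(S;X)$ has type
 $q'$.
 \item The dual of a space of type $q'$ has cotype $q$. The dual of a UMD space
 of cotype $q$ has type $q'$.
 \item For each $N$ there are $e_0,\ldots,e_N\in E$ with $\|e_l\|\ge1$ and
 $\E\|\sum\epsilon_lc_le_l\|\le2\|c\|_{\ell^{q_E}}$ for all $c\in\R^{N+1}$.
\end{enumerate}
If $\dim E=\infty$, then (C3) follows from the Maurey-Pisier theorem \cite{MP},
by which $\ell^{q_E}$ is finitely representable in $E$. Otherwise $q_E=2$, and
one takes all $e_l$ equal. Lastly, H\"older's inequality and its converse give
\begin{equation}\label{eq:holder}
 \|\omega\|_{\ell^{q^\sharp}}=\sup\big\{\|(\omega_lc_l)\|_{\ell^p}:
 c\text{ finitely supported},\ \|c\|_{\ell^q}\le1\big\}.
\end{equation}

\subsection{Weighted Function Spaces}
Let $\varphi_0\in C_c^\infty(\R^d)$ be even, with $\varphi_0=1$ for $|\xi|\le1$
and $\varphi_0=0$ for $|\xi|\ge3/2$. We put $S_h=\varphi_0(2^{-h}D)$,
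$\Delta_0=S_0$, $\Delta_h=S_h-S_{h-1}$ for $h\geq1$, and $\Delta_h=0$ for $h<0$.
We use this for $d=n-1$ and $d=1$. The norms of $B^s_{p_0,q_0}$ and
$F^s_{p_0,q_0}$ are the norms of $(2^{hs}\Delta_hg)_h$ in
$\ell^{q_0}(L_{p_0}(w;E))$ and $L_{p_0}(w;\ell^{q_0}(E))$, respectively.

The following facts hold for functions with values in any Banach space; see
\cite[Sections 2 and 3]{MV} and \cite{Bui}.
\begin{enumerate}[(F1)]
 \item Let $w\in A_\infty$, $p_0\in[1,\infty)$ and $q_0\in[1,\infty]$. There is
 $a>0$ with the following property. If $f_h$ has spectrum in
 $\{|\xi|\le2^{h+1}\}$, then the Peetre maximal functions
 $f_h^*(x)=\sup_z\|f_h(z)\|(1+2^h|x-z|)^{-a}$ satisfy
 $\|(f_h^*)\|\lesssim\|(f_h)\|$, both in $\ell^{q_0}(L_{p_0}(w))$ and in
 $L_{p_0}(w;\ell^{q_0})$.
 \item $\langle D\rangle^{s}\colon\sA^{t+s}\to\sA^t$ is an isomorphism. For the
 dual scales this follows by transposition.
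 \item If $w\in A_{p_1}$ and $p_1\in(1,\infty)$, then
 $F^k_{p_1,1}(w)\hookrightarrow H^k_{p_1}(w)\hookrightarrow F^k_{p_1,\infty}(w)$.
\end{enumerate}
An $A_\infty$ weight is doubling, so $w(B(z,R))/w(B(z,1))$ is bounded by a
constant times a power of $R\ge1$, uniformly in $z$. The weight $|y|^r$ lies in
$A_\infty(\R)$ for $r>-1$, and in $A_{p_1}(\R)$ if also $p_1>1$ and $r<p_1-1$.

\section{Dyadic Estimates in Mixed Scales}\label{sec:dyadic}

\subsection{Tangential Directions}
We only need multipliers with compact support. For these, no $\cR$-boundedness
of the symbol is required.

\begin{lemma}\label{lem:mult}
There is $N\in\N$ such that for all $h\in\N_0$ and all
$\sm\in C_c^\infty(\R^{n-1};\cB(E))$ with support in $\{|\xi|\le2\}$ we have
$\|\sm(2^{-h}D)\|_{\cB(\sA^s)}\lesssim\|\sm\|_{C^N}$. Moreover,
\begin{equation}\label{eq:bernstein}
 \|\Delta_hg\|_{\sA^t}\eqsim2^{h(t-s)}\|\Delta_hg\|_{\sA^s}.
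\end{equation}
For the scales $H$, $B$, $F$ we also have
\begin{equation}\label{eq:block}
 \|\Delta_hg\|_{\sA^0}\eqsim\|\Delta_hg\|_{L_{p_0}(w;E)}.
\end{equation}
\end{lemma}
\begin{proof}
The kernel of $\sm(2^{-h}D)$ is bounded by
$C\|\sm\|_{C^N}2^{h(n-1)}(1+2^h|x|)^{-N}$. For the scale $H$, the operator is
therefore dominated by the Hardy-Littlewood maximal operator, and it commutes
with $\langle D\rangle^s$. For the scales $B$ and $F$, we have
$\sm(2^{-h}D)\Delta_{h'}g=0$ if $h'>h+1$. If $h'\le h+1$ and $N>a+n$, then
\begin{equation}\label{eq:pointwise}
 \|\sm(2^{-h}D)\Delta_{h'}g(x)\|\lesssim\|\sm\|_{C^N}(\Delta_{h'}g)^*(x),
\end{equation}
and (F1) applies. The dual scales follow by transposition.

For \eqref{eq:bernstein}, use (F2) and the symbols
$(4^{-h}+|\xi|^2)^{\pm(t-s)/2}$, multiplied by a cut-off which vanishes near $0$
if $h\ge1$. For \eqref{eq:block}, use \eqref{eq:pointwise}, (F1) and the fact
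that $\Delta_{h'}\Delta_h=0$ for $|h-h'|>1$.
\end{proof}

In the next two propositions we write $X=\sA^0$. For the dual scales, $V$ denotes
the Besov or Triebel-Lizorkin space with $X=V'$.

\begin{proposition}\label{prop:suff}
Let $g,g_l\in X$ and $G=\sum_l\epsilon_lg_l$.
\begin{enumerate}[(a)]
 \item If $q\in Q_-$, then $\|(\Delta_hg_l)_l\|_{\ell^q(X)}\lesssim\E\|G\|_X$,
 uniformly in $h$.
 \item If $q\in Q_+$, then $\|(\Delta_hg)_h\|_{\ell^q(X)}\lesssim\|g\|_X$.
 \item If $q\in Q_-\cap Q_+$, then $X$ has cotype $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $q=\infty$ everything follows from Lemma~\ref{lem:mult} and
\eqref{eq:single}. So let $q<\infty$.

Consider first $H$, $B$ and $F$. Part (a) follows from \eqref{eq:block}, since
$L_{p_0}(w;E)$ has cotype $q$ by (C1). Part (c) follows from (C1), since $X$ is
isometric to a subspace of $L_{p_0}(w;E)$, $\ell^{q_0}(L_{p_0}(w;E))$ or
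$L_{p_0}(w;\ell^{q_0}(E))$. For $B$ and $F$, part (b) follows from
\eqref{eq:block} and $\ell^{q_0}\subset\ell^q$, together with Minkowski's
inequality in the case of $F$. For $H$, it follows from (c) and
$\|\sum_{h\le N}\epsilon_h\Delta_hg\|_X\lesssim\|g\|_X$. The last estimate is an
instance of Mikhlin's theorem for $A_{p_0}$ weights and UMD spaces \cite{FHL}.

Now consider the dual scales. If $q\in Q_-$, then $L_{p_0'}(w';E')$ has type $q'$
by (C1) and (C2). For $v_l\in V$ we obtain from \eqref{eq:block}, applied to $V$,
\[
 \Big|\sum_l\langle\Delta_hg_l,v_l\rangle\Big|
 =\Big|\E\Big\langle G,\sum_l\epsilon_l\Delta_hv_l\Big\rangle\Big|
 \lesssim\E\|G\|_X\,\|(v_l)\|_{\ell^{q'}(V)}.
\]
This is (a). If $q\in Q_+$, then \eqref{eq:pointwise}, (F1) and Minkowski's
inequality give
\[
 \Big\|\sum_h\Delta_hv_h\Big\|_V
 \lesssim\|(\Delta_hv_h)\|_{\ell^{q'}(L_{p_0'}(w';E'))}\le\|(v_h)\|_{\ell^{q'}(V)},
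\]
and (b) follows by duality. In (c), the space $V$ has type $q'$ by (C1), and (C2)
applies.
\end{proof}

The sets $Q_\pm$ cannot be enlarged. We need this in a quantitative form.

\begin{proposition}\label{prop:nec}
Fix a sign $\pm$. Put $l^*=0$ for the sign $-$ and $l^*=l$ for the sign $+$. Let
$\omega=(\omega_l)_{l\ge0}$ be nonnegative, and suppose that
\begin{equation}\label{eq:nec}
 \big\|(\omega_l\Delta_{l^*}S_lg_l)_l\big\|_{\ell^p(X)}
 \le C_0\,\E\Big\|\sum_l\epsilon_lg_l\Big\|_X
\end{equation}
for all finite sequences in $X$. Then
$\|\omega\|_{\ell^{q_\pm^\sharp}}\lesssim C_0$. If $\omega\equiv1$, then
$p\in Q_\pm$.
\end{proposition}
\begin{proof}
Let $\psi\neq0$ be a Schwartz function such that $\widehat\psi\geq0$ is supported
in $B(0,\frac1{16})$. Then $|\psi|\gtrsim1$ on $B(0,1)$. Put $\theta_l=0$ for the
sign $-$ and $\theta_l=\frac78(2^l,0,\ldots,0)$ for the sign $+$. Given points
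$z_0,\ldots,z_N$, let
\[
 \psi_l(x)=e^{i\theta_l\cdot x}\psi(x-z_l),\qquad O_l=B(z_l,1).
\]
Then $S_l\psi_l=\Delta_{l^*}\psi_l=\psi_l$, and $\Delta_h\psi_l=0$ for $h\ne l^*$.

For arbitrary $e_0,\ldots,e_N\in E$ we will construct $g_l\in X$ with
\begin{equation}\label{eq:testlow}
 \|\Delta_{l^*}S_lg_l\|_X\gtrsim\|e_l\|
\end{equation}
such that $\E\|\sum\epsilon_lg_l\|_X$ is bounded by a constant times
\begin{enumerate}[(i)]
 \item $\E\|\sum\epsilon_le_l\|$, if all $z_l=0$, and if the sign is $-$ or the
 scale is $H$;
 \item $\|(e_l)\|_{\ell^{p_0}(E)}$, if the $z_l$ have mutual distances larger
 than $2(N+1)$, and if the sign is $-$ or the scale is $H$, $F$ or $\mathcal F$;
 \item $\|(e_l)\|_{\ell^{q_0}(E)}$, if all $z_l=0$, the sign is $+$ and the scale
 is not $H$.
\end{enumerate}
This suffices. Indeed, insert the $g_l$ into \eqref{eq:nec} and use
\eqref{eq:holder}, and in case (i) also (C3). We obtain
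$\|\omega\|_{\ell^{q^\sharp}}\lesssim C_0$ with $q=q_E$, $q=p_0$ and $q=q_0$,
respectively. For each sign and scale, $q_\pm$ is the largest of the exponents
which occur. If $\omega\equiv1$, it follows that $p\ge q_\pm$, and in case (i) we
also obtain that $E$ has cotype $p$. Hence $p\in Q_\pm$.

\emph{The scales $H$, $B$, $F$.} Put $g_l=w(O_l)^{-1/p_0}\psi_l\otimes e_l$. By
the doubling property and the decay of $\psi$, the function
$w(O_l)^{-1/p_0}\psi_l$ has norm comparable to $1$ in $L_{p_0}(w)$, and its norm
outside $B(z_l,R)$ is at most $C/R$, uniformly in $z_l$. This gives
\eqref{eq:testlow}. For the sign $-$, the norm of $\sum\epsilon_lg_l$ in $X$ is
its norm in $L_{p_0}(w;E)$, and (i) follows. For the sign $+$ and the scale $H$,
we obtain (i) by removing the factors $e^{i\theta_l\cdot x}$ with the contraction
principle at each point $x$. In case (ii) we have
\[
 \Big\|\sum_l\epsilon_lg_l\Big\|_X\le\Big\|\sum_l\|g_l(\cdot)\|_E\Big\|_{L_{p_0}(w)}
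 \lesssim\|(e_l)\|_{\ell^{p_0}(E)}+\frac1{N+1}\sum_{l=0}^N\|e_l\|,
\]
because the balls $B(z_l,N+1)$ are disjoint. The last term is at most
$\max_l\|e_l\|$. Finally, (iii) is immediate from the definition of the norms.

\emph{The dual scales.} Define $g_l\in V'$ by
\[
 \langle g_l,v\rangle=w'(O_l)^{-1/p_0}\int_{O_l}\overline{\psi_l(x)}\,
 \langle e_l,\Delta_{l^*}v(x)\rangle\,w'(x)\,dx.
\]
Let $e_l'$ be a unit vector norming $e_l$. The function
$v_l=w'(O_l)^{-1/p_0'}\psi_l\otimes e_l'$ satisfies $\|v_l\|_V\eqsim1$ and
$S_l\Delta_{l^*}v_l=v_l$, and $\langle g_l,v_l\rangle\gtrsim\|e_l\|$. This gives
\eqref{eq:testlow}. By H\"older's inequality,
\begin{equation}\label{eq:dualtest}
 |\langle g_l,v\rangle|\lesssim\|e_l\|\,w'(O_l)^{-1/p_0}\int_{O_l}\|\Delta_{l^*}v\|\,w'
 \le\|e_l\|\,\|\Delta_{l^*}v\|_{L_{p_0'}(O_l,w';E')}.
\end{equation}
In case (i), $g_l$ is the image of $e_l$ under a fixed bounded operator. In case
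(ii), the $O_l$ are disjoint. So the $\ell^{p_0'}$-norm of the last factor in
\eqref{eq:dualtest} is at most the $L_{p_0'}(w')$-norm of $\|\Delta_0v\|$ for the
sign $-$, and of $\sup_h\|\Delta_hv\|$ for the sign $+$. Both are at most
$\|v\|_V$ in the cases considered. In case (iii) for $\mathcal B$, the
$\ell^{q_0'}$-norm of the last factor is at most $\|v\|_V$. For $\mathcal F$, take
the $\ell^{q_0'}$-norm under the integral in \eqref{eq:dualtest} and then apply
H\"older's inequality.
\end{proof}

\subsection{Normal Direction}
Now let $X$ be any Banach space, $I_h=(2^{-h},2^{1-h})$ and $L\in\N$. For
$f\in C^\infty(\R_+;X)$ we define the seminorms
\[
 [f]_h:=\sup_\Phi\Big\|\int_{I_h}2^h\,\Phi^{(L)}(2^hy)f(y)\,dy\Big\|_X\qquad(h\in\N_0).
\]
The supremum is taken over all $\Phi\in C_c^\infty((1,2);\cB(X))$ with
$\|\Phi\|_{C^{2L}}\le1$. The next result shows that all spaces from
Assumption~\ref{ass:nor} behave like $\ell^p$ on functions which live at dyadic
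distances from the boundary.

\begin{proposition}\label{prop:normal}
If $L$ is large enough, then the following holds.
\begin{enumerate}[(a)]
 \item Let $c>0$, and let $f_h\in C^\infty([0,\infty);X)$, $h\in\N_0$, satisfy
 $\|f_h^{(\mu)}(y)\|\le b_h2^{h\mu}e^{-c2^hy}$ for $0\le\mu\le L$. Then
 $\|\sum_hf_h\|_{\sB^k(X)}\lesssim\|(2^{h(k-\gamma)}b_h)_h\|_{\ell^p}$.
 \item If $f\in C^\infty(\R_+;X)\cap\sB^k(X)$, then
 $\|(2^{h(k-\gamma)}[f]_h)_h\|_{\ell^p}\lesssim\|f\|_{\sB^k(X)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We start with an elementary estimate on $\R$. Let $\Phi$ be a vector-valued
$C^{2L}$-function with $\|\Phi^{(\mu)}(y)\|\lesssim(1+|y|)^{-L}$ for $\mu\le2L$.
Then, for $0\le M\le L$,
\begin{equation}\label{eq:molecule}
 \big\|\Delta_{h'}[\Phi^{(L)}(2^h\cdot)](y)\big\|
 \lesssim2^{-(L-M)|h-h'|}(1+2^h|y|)^{-M}.
\end{equation}
Indeed, if $h'\le h$, move $L$ derivatives onto the kernel of $\Delta_{h'}$. If
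$h'>h$, this kernel is a dilate of the $L$-th derivative of a Schwartz function,
and we move $L$ derivatives the other way. In both cases the left-hand side is
at most $C2^{-L|h-h'|}(1+2^{\min\{h,h'\}}|y|)^{-L}$, which implies
\eqref{eq:molecule}.

(a) Assume that the right-hand side is finite, and put $\beta_h=2^{h(k-\gamma)}b_h$.
Fix $M>\gamma$ and let
\[
 \Theta(y)=\sum_h2^{hk}b_h(1+2^h|y|)^{-M}.
\]
This function decreases in $|y|$. Hence its norm in $L_{p_1,p}(|y|^r)$ is
comparable to the $\ell^p(\Z)$-norm of
\[
 2^{-h'\gamma}\Theta(2^{-h'})=\sum_h\beta_h\,2^{(h-h')\gamma}(1+2^{h-h'})^{-M}.
\]
By Young's inequality this norm is at most $C\|\beta\|_{\ell^p}$, since
$0<\gamma<M$. The derivatives of $\sum f_h$ up to order $k$ are bounded by
$C\Theta$. This proves (a) for Sobolev and Lorentz spaces.

For the other spaces we extend $f_h$ to $\R$. Let $\Phi_h$ be the $L$-fold
primitive of $b_h^{-1}f_h(2^{-h}\cdot)$ which vanishes at $+\infty$. Continue it
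to $y<0$ by its Taylor polynomial of degree $2L$ times a fixed cut-off. Then
$\tilde f_h=b_h\Phi_h^{(L)}(2^h\cdot)$ extends $f_h$, and \eqref{eq:molecule}
applies uniformly in $h$. For $L\ge M+|k|+2$ we obtain
\[
 2^{h'k}\|\Delta_{h'}\tilde f_h(y)\|\lesssim4^{-|h-h'|}\,2^{hk}b_h(1+2^h|y|)^{-M}.
\]
The norm of the right-hand side in $L_{p_1}(|y|^r)$ is at most
$C4^{-|h-h'|}\beta_h$. So $\tilde f=\sum_h\tilde f_h$ converges absolutely in
$B^{k-1}_{p_1,1}$, and Young's inequality gives the estimate in $B^k_{p_1,q_1}$.
Moreover, $\sum_{h'}2^{h'k}\|\Delta_{h'}\tilde f\|\lesssim\Theta$. This gives the
estimate in $F^k_{p_1,1}$, hence in $F^k_{p_1,q_1}$ and, by (F3), in $H^k_{p_1}$.

(b) Note that $\|1\|_{L_{p_1}(I_h,y^r)}\eqsim2^{-h\gamma}$. For Sobolev spaces, $k$
integrations by parts and H\"older's inequality give
\[
 2^{hk}[f]_h\lesssim2^h\int_{I_h}\|f^{(k)}\|\,dy
 \lesssim2^{h\gamma}\|f^{(k)}\|_{L_{p_1}(I_h,y^r;X)},
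\]
and the $I_h$ are disjoint. For Lorentz spaces, the middle term is at most
$Cf^{**}(c_r2^{-h(1+r)})$. Here $f^{**}$ is the averaged decreasing rearrangement
of $\|f\|$ for the measure $y^r\,dy$, and $c_r2^{-h(1+r)}$ is the measure of
$I_h$. The claim follows because $f^{**}$ yields an equivalent norm on
$L_{p_1,q_1}$ for $p_1>1$.

For the other spaces let $\tilde f$ be an extension of $f$. Since $f$ is smooth,
$\sum_{h'}\Delta_{h'}\tilde f$ converges to $f$ locally uniformly on $\R_+$. With
$\Psi=2^h\Phi^{(L)}(2^h\cdot)$ we thus have
\[
 \int\Psi f\,dy=\sum_{h'}\int\big[(\Delta_{h'-1}+\Delta_{h'}+\Delta_{h'+1})\Psi\big]\,
 \Delta_{h'}\tilde f\,dy.
\]
For $z\in I_h$ and $y\in\R$,
\[
 \|\Delta_{h'}\tilde f(y)\|\lesssim2^{a|h-h'|}(1+2^h|y|)^a\,(\Delta_{h'}\tilde f)^*(z).
\]
We use \eqref{eq:molecule} with $M=a+2$. If $L\geq2a+3+|k|$, it follows that
\[
 2^{hk}[f]_h\lesssim\sum_{h'}2^{-|h-h'|}\,2^{h'k}(\Delta_{h'}\tilde f)^*(z)
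 \qquad(z\in I_h).
\]
Take the norm in $L_{p_1}(I_h,z^r)$. For Besov spaces, we conclude with Young's
inequality and (F1). For $F^k_{p_1,\infty}$, we bound the sum by a constant times
$\sup_{h'}2^{h'k}(\Delta_{h'}\tilde f)^*(z)$, sum over the disjoint intervals
$I_h$ and use (F1). The spaces $F^k_{p_1,q_1}$ and $H^k_{p_1}$ embed into
$F^k_{p_1,\infty}$.
\end{proof}

From now on $L$ is fixed as in Proposition~\ref{prop:normal}.

\section{Poisson Operators in Mixed Scales}\label{sec:poisson}

Fix $j$. For $(\xi,\lambda)\in Z$ and $e\in E$, let $\sk(\xi,\lambda,\cdot)e$ be
the solution from Assumption~\ref{ass:LS}(b) with $e_j=e$ and all other data
equal to $0$. By homogeneity,
\begin{equation}\label{eq:scaling}
 \sk(\xi,\lambda,y)=\rho^{-m_j}\,\sk(\rho^{-1}\xi,\rho^{-2m}\lambda,\rho y)\qquad(\rho>0).
\end{equation}
The Poisson operator is
\[
 [\Poi_j(\lambda)g](y):=\sk(D,\lambda,y)g .
\]
In the notation of \cite{H} this is $\operatorname{pr}_1\Poi_j(\lambda)$, the
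component which solves \eqref{eq:BVP}. Part (a) of the next lemma is well known,
see \cite[Section 6]{DHP}. Part (b) is the source of all lower bounds. It says
that the boundary data can be read off from the solution at a positive distance
from the boundary.

\begin{lemma}\phantomsection\label{lem:symbol}
\begin{enumerate}[(a)]
 \item The function $\sk$ is smooth on $Z\times[0,\infty)$ and holomorphic in
 $\lambda\in\Sigma_{\phi'}$. For each compact subset of $Z$ there is $c>0$ such
 that every derivative of $\sk$ is $O(e^{-cy})$, uniformly on this subset.
 \item There is a smooth function $\Phi\colon Z\times\R\to\cB(E)$, vanishing for
 $y$ outside a compact subset of $(1,2)$, such that every solution $v$ of
 $\lambda v-A(\xi,D_y)v=0$ satisfies
 \[
  \int_1^2\partial_y^L\Phi(\xi,\lambda,y)\,v(y)\,dy=B_j(\xi,D_y)v(0).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient $A(0,1)$ of $D_y^{2m}$ is invertible. So for
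$\mathbf v=(v,v',\ldots,v^{(2m-1)})$ the equation becomes
$\mathbf v'=\mathbf A\mathbf v$, and the boundary values become
$\mathbf B\mathbf v(0)$. The operator matrices $\mathbf A$ and $\mathbf B$ are
polynomial in $(\xi,\lambda)$. By Assumption~\ref{ass:LS}(a), $\mathbf A$ has no
spectrum on $i\R$ for $(\xi,\lambda)\in Z$. Let $\mathscr P$ be its spectral
projection for the left half-plane. The decaying solutions are those with
$\mathbf v(0)\in\operatorname{ran}\mathscr P$. Hence
$\mathbf B\colon\operatorname{ran}\mathscr P\to E^m$ is bijective.

(a) Let $M_0$ be the inverse of this map at a given point of $Z$. In a complex
neighborhood of this point, $\mathscr P$ is holomorphic and is given by a fixed
contour $\Gamma$ in the open left half-plane. There,
$M=\mathscr PM_0(\mathbf B\mathscr PM_0)^{-1}$ is holomorphic, maps into
$\operatorname{ran}\mathscr P$ and satisfies $\mathbf BM=\operatorname{id}$. By
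uniqueness, $\sk$ is an entry of
\[
 e^{y\mathbf A}M=\frac1{2\pi i}\int_\Gamma e^{zy}(z-\mathbf A)^{-1}M\,dz.
\]
The assertion follows by compactness.

(b) Let $\mathbf B_j$ be the $j$-th row of $\mathbf B$, and let
$\chi\in C_c^\infty((1,2))$ have integral $1$. Since $\mathbf A$ is invertible and
$\mathbf v^{(L)}(y)=\mathbf A^Le^{y\mathbf A}\mathbf v(0)$, we have
\[
 \mathbf B_j\mathbf v(0)=\int\chi(y)\mathbf B_je^{-y\mathbf A}\mathbf A^{-L}\mathbf v^{(L)}(y)\,dy
 =\sum_{\mu=0}^{2m-1}\int\Phi_\mu(y)\,v^{(L+\mu)}(y)\,dy,
\]
where the $\Phi_\mu$ are the entries of the row
$\chi\mathbf B_je^{-y\mathbf A}\mathbf A^{-L}$. Integrate by parts and take
$\Phi=\sum_\mu(-1)^{L+\mu}\partial_y^\mu\Phi_\mu$.
\end{proof}

We can now prove the two-sided estimate. As usual, the norm of a function which
does not belong to the space is $\infty$.

\begin{proposition}\label{prop:twosided}
Let $K\subset\Sigma_{\phi'}$ be compact, $\lambda_l\in2^{2ml}K$ for $l\in\N_0$, and
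$s,t\in\R$. Let $(g_l)$ be a finite sequence in $\sA^s$ and
$G_h=\sum_{l<h}\epsilon_lg_l$. Then
\begin{equation}\label{eq:twosided}
\begin{split}
 \E\Big\|\sum_l\epsilon_l\Poi_j(\lambda_l)g_l\Big\|_{\sB^k(\sA^t)}
 \eqsim{}&\big\|(2^{-l\nu}S_lg_l)_l\big\|_{\ell^p(\sA^t)}\\
 &+\E\big\|(2^{-h\nu}\Delta_hG_h)_h\big\|_{\ell^p(\sA^t)}.
\end{split}
\end{equation}
The constants depend on $K$ but not on the $\lambda_l$.
\end{proposition}
\begin{proof}
Write $\|\cdot\|$ for the norm of $X=\sA^t$, and put $u_l=\Poi_j(\lambda_l)g_l$,
$U=\sum_l\epsilon_lu_l$ and $U_h=\sum_{l<h}\epsilon_lu_l$. We will rescale with
$\rho=2^h$ and apply Lemma~\ref{lem:mult} in two situations.
\begin{itemize}
 \item In front of $S_h$, with $\lambda=\lambda_h$. After inserting a cut-off,
 the point $(2^{-h}\xi,2^{-2mh}\lambda)$ lies in $\{|\xi|\le2\}\times K$.
 \item In front of $\Delta_h$, $h\geq1$, with $\lambda\in[0,1]\lambda_l$ and
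 $l<h$. Then this point lies in $\{\frac14\le|\xi|\le2\}\times[0,1]K$, and
 $|2^{-2mh}\lambda|\lesssim4^{l-h}$.
\end{itemize}
Both sets are compact subsets of $Z$.

\emph{Upper bound.} We split $g_l=S_lg_l+\sum_{h>l}\Delta_hg_l$. This gives
$U=\sum_hf_h$ with
\begin{align*}
 f_h(y)={}&\epsilon_h\sk(D,\lambda_h,y)S_hg_h+\sk(D,0,y)\Delta_hG_h\\
 &+\sum_{l<h}\epsilon_l\big[\sk(D,\lambda_l,y)-\sk(D,0,y)\big]\Delta_hg_l .
\end{align*}
We use \eqref{eq:scaling}, Lemma~\ref{lem:symbol}(a) and Lemma~\ref{lem:mult}, and
for the last sum the mean value theorem in $\lambda$. It follows that the $f_h$
satisfy the assumption of Proposition~\ref{prop:normal}(a) with
\[
 b_h=C2^{-hm_j}\Big(\|S_hg_h\|+\|\Delta_hG_h\|+\sum_{l<h}4^{l-h}\|\Delta_hg_l\|\Big).
\]
By \eqref{eq:bernstein}, the $b_h$ grow at most geometrically. So the series
converges in $C^\infty(\R_+;X)$ in any case. By \eqref{eq:single}, the last sum
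in $b_h$ is at most $\E\|\Delta_hG_h\|$. Since $k-\gamma-m_j=-\nu$, the upper
bound follows from Proposition~\ref{prop:normal}(a) by taking expectations.

\emph{Lower bound.} With $\Phi$ from Lemma~\ref{lem:symbol}(b), put
\[
 T_{h,\lambda}f:=2^{hm_j}\int_{I_h}2^h(\partial_y^L\Phi)(2^{-h}D,2^{-2mh}\lambda,2^hy)\,f(y)\,dy.
\]
We only use this operator composed with $S_h$ or $\Delta_h$, in the two
situations above. By \eqref{eq:scaling} and Lemma~\ref{lem:symbol}(b),
\[
 S_hT_{h,\lambda_h}u_h=S_hg_h,\qquad\Delta_hT_{h,\lambda_l}u_l=\Delta_hg_l\quad(l<h).
\]
By Lemma~\ref{lem:mult} and the definition of $[\cdot]_h$, we have for $l<h$
\begin{gather*}
 \|S_hT_{h,\lambda_h}f\|+\|\Delta_hT_{h,0}f\|\lesssim2^{hm_j}[f]_h,\\
 \|\Delta_h(T_{h,\lambda_l}-T_{h,0})f\|\lesssim4^{l-h}2^{hm_j}[f]_h ,
\end{gather*}
where the term with $T_{h,0}$ is omitted for $h=0$. Moreover,
\[
 \Delta_hG_h=\Delta_hT_{h,0}U_h+\sum_{l<h}\epsilon_l\Delta_h(T_{h,\lambda_l}-T_{h,0})u_l ,
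\]
and $[u_l]_h\le\E[U]_h$ for all $l$ by \eqref{eq:single}. Altogether,
\[
 2^{-hm_j}\big(\|S_hg_h\|+\|\Delta_hG_h\|\big)\lesssim[U_h]_h+\E[U]_h .
\]
Multiply by $2^{h(k-\gamma)}$, and take the $\ell^p$-norm and the expectation.
Lemma~\ref{lem:trunc} and Proposition~\ref{prop:normal}(b) give the lower bound.
\end{proof}

If only one of the $g_l$ is nonzero, we obtain for $\lambda\in2^{2ml}K$
\begin{equation}\label{eq:one}
 \|\Poi_j(\lambda)g\|_{\sB^k(\sA^t)}\eqsim2^{-l\nu}\|S_lg\|_{\sA^t}
 +\big\|(2^{-h\nu}\Delta_hg)_{h>l}\big\|_{\ell^p(\sA^t)}.
\end{equation}

For the main theorem, we divide the sector into the sets
\[
 \Lambda_l:=\{\lambda\in\Sigma_\phi:\sigma2^{2ml}\le|\lambda|<\sigma2^{2m(l+1)}\}
 \qquad(l\in\N_0).
\]
Given $s,t\in\R$, we put
\[
 \kappa:=\nu-[t-s]_+,\qquad
 Q:=\begin{cases}Q_-&\text{if }t<s,\\ Q_-\cap Q_+&\text{if }t=s,\\ Q_+&\text{if }t>s,\end{cases}
 \qquad q_*:=\inf Q.
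\]
This is the number $q_*$ from the table in the introduction.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:LS}, \ref{ass:tan} and \ref{ass:nor} hold, and let
$s,t\in\R$. All norms and $\cR$-bounds of operators are taken in
$\cB(\sA^s,\sB^k(\sA^t))$.
\begin{enumerate}[(a)]
 \item Let $\lambda\in\Sigma_\phi$. Then $\Poi_j(\lambda)$ is bounded if and only if
 \begin{equation}\label{eq:cond}
  t-s<\nu,\qquad\text{or}\qquad t-s=\nu\text{ and }p\in Q_+ .
 \end{equation}
\end{enumerate}
Suppose from now on that \eqref{eq:cond} holds.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
 \item $\|\Poi_j(\lambda)\|\eqsim|\lambda|^{-\kappa/2m}$ for $\lambda\in\Sigma_\phi$
 with $|\lambda|\ge\sigma$.
 \item The set $\{|\lambda|^{\kappa/2m}\Poi_j(\lambda):\lambda\in\Sigma_\phi,\
 |\lambda|\ge\sigma\}$ is $\cR$-bounded if and only if $p\in Q$.
 \item For every $q\in Q$ there is $C>0$ such that for all nonnegative sequences
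 $\omega$,
 \[
  C^{-1}\|\omega\|_{\ell^{q_*^\sharp}}\le
  \cR\big(\{\omega_l|\lambda|^{\kappa/2m}\Poi_j(\lambda):l\in\N_0,\ \lambda\in\Lambda_l\}\big)
  \le C\|\omega\|_{\ell^{q^\sharp}}.
 \]
\end{enumerate}
The necessity in (c) and the lower bound in (d) remain true if $\lambda$ is
restricted to any set which meets every $\Lambda_l$.
\end{theorem}
\begin{proof}
The operator $\langle D\rangle^s$ commutes with $\Poi_j(\lambda)$. By (F2) we may
therefore assume that $s=0$. We write $X=\sA^0$ and $G=\sum_l\epsilon_lg_l$. If
$q\in Q_+$ and $\iota\in\Z$, then \eqref{eq:single} and
Proposition~\ref{prop:suff}(b) give
\begin{equation}\label{eq:diag}
 \|(\Delta_{l+\iota}g_l)_l\|_{\ell^q(X)}\le\E\|(\Delta_hG)_h\|_{\ell^q(X)}\lesssim\E\|G\|_X,
\end{equation}
uniformly in $\iota$.

\emph{Step 1: One parameter on each scale.} Assume \eqref{eq:cond}. Let $q\in Q$,
let $K\subset\Sigma_{\phi'}$ be compact and let $\lambda_l\in2^{2ml}K$. We claim
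that
\begin{equation}\label{eq:step1}
 \E\Big\|\sum_l\epsilon_l\omega_l2^{l\kappa}\Poi_j(\lambda_l)g_l\Big\|_{\sB^k(\sA^t)}
 \lesssim\|\omega\|_{\ell^{q^\sharp}}\E\|G\|_X.
\end{equation}
By Proposition~\ref{prop:twosided} and \eqref{eq:bernstein}, the left-hand side is
comparable to $J_1+J_2$, where
\begin{align*}
 J_1&=\big\|(\omega_l2^{-l[t]_+}S_lg_l)_l\big\|_{\ell^p(\sA^t)},\\
 J_2&=\E\Big\|\Big(2^{h(t-\nu)}\Delta_h\sum_{l<h}\epsilon_l\omega_l2^{l\kappa}g_l\Big)_h\Big\|_{\ell^p(X)}.
\end{align*}
For $J_1$ it suffices by \eqref{eq:holder} to show
$\|(2^{-l[t]_+}S_lg_l)_l\|_{\ell^q(\sA^t)}\lesssim\E\|G\|_X$. There are three cases.
\begin{itemize}
 \item If $t<0$, then
 $\|S_lg_l\|_{\sA^t}\lesssim\sum_{h\ge0}2^{ht}\|\Delta_hg_l\|_X$. Apply
 Proposition~\ref{prop:suff}(a) for each $h$.
 \item If $t=0$, then $\|S_lg_l\|_X\lesssim\|g_l\|_X$. Apply
 Proposition~\ref{prop:suff}(c).
 \item If $t>0$, then
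 $2^{-lt}\|S_lg_l\|_{\sA^t}\lesssim\sum_{\iota\ge0}2^{-\iota t}\|\Delta_{l-\iota}g_l\|_X$.
 Apply \eqref{eq:diag} for each $\iota$.
\end{itemize}
We turn to $J_2$. If $t=\nu$, then $\kappa\le0$ and $p\in Q_+$.
Lemma~\ref{lem:trunc}, Proposition~\ref{prop:suff}(b) and the contraction
principle give
\[
 J_2\lesssim\E\Big\|\sum_l\epsilon_l\omega_l2^{l\kappa}g_l\Big\|_X
 \lesssim\|\omega\|_{\ell^\infty}\E\|G\|_X .
\]
If $t<\nu$, then we substitute $h=l+\iota$. Since $\kappa-(\nu-t)=\min\{t,0\}$, the
triangle inequality gives
\[
 J_2\le\sum_{\iota\ge1}2^{-\iota(\nu-t)}
 \big\|(\omega_l2^{l\min\{t,0\}}\Delta_{l+\iota}g_l)_l\big\|_{\ell^p(X)}.
\]
For $t<0$, each norm on the right is at most $C\|\omega\|_{\ell^\infty}\E\|G\|_X$
by \eqref{eq:single}. For $t\ge0$ we have $q\in Q_+$, and we use
\eqref{eq:holder} and \eqref{eq:diag}. This proves \eqref{eq:step1}. With
$q=\infty$ and a single term, we obtain the sufficiency in (a) and the upper
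bound in (b).

\emph{Step 2: The whole sector.} For $g\in X$, the map
$\lambda\mapsto\Poi_j(\lambda)g$ is locally bounded from $\Sigma_{\phi'}$ to
$\sB^k(\sA^t)$ by Step~1. It is holomorphic with values in the distributions on
$\R^n_+$, since it is the locally uniform sum of its dyadic pieces. A locally
bounded function is holomorphic if this is true after composition with a
separating family of functionals \cite[Theorem 3.1]{AN}. So the map is
holomorphic with values in $\sB^k(\sA^t)$.

Cover $\overline{\Lambda_0}$ by finitely many discs $B(z_0,\delta)$ with
$\overline{B(z_0,2\delta)}\subset\Sigma_{\phi'}$. It suffices to consider
$\lambda=2^{2ml}z$ with $z\in\Lambda_0$ in one of these discs. By Cauchy's formula,
$\omega_l|\lambda|^{\kappa/2m}\Poi_j(\lambda)$ is the average over
$\zeta\in\partial B(z_0,2\delta)$ of
\[
 c(z,\zeta)P_l(\zeta),\qquad\text{where }
 P_l(\zeta):=\omega_l2^{l\kappa}\Poi_j(2^{2ml}\zeta)\text{ and }|c(z,\zeta)|\lesssim1 .
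\]
By the contraction principle, it remains to bound
$\cR(\{P_l(\zeta):l\in\N_0\})$ uniformly in $\zeta$. Estimate \eqref{eq:step1} does
this for sums in which no operator is repeated. In general, let
$(\epsilon_l')$ be an independent Rademacher sequence. Then
$\sum_\iota\epsilon_\iota P_{l(\iota)}(\zeta)g_\iota$ has the same distribution as
\[
 \sum_l\epsilon'_lP_l(\zeta)\Big(\sum_{\iota:\,l(\iota)=l}\epsilon_\iota g_\iota\Big),
\]
and we apply \eqref{eq:step1} conditionally on $(\epsilon_\iota)$. This proves the
upper bound in (d). The choice $q=p$ gives the sufficiency in (c).

\emph{Step 3: Lower bounds.} Choose any $\lambda_l\in\Lambda_l$, and let $C_0$ be
the $\cR$-bound of the operators
$\omega_l|\lambda_l|^{\kappa/2m}\Poi_j(\lambda_l)$. By
Proposition~\ref{prop:twosided} and the contraction principle,
$J_1\lesssim C_0\E\|G\|_X$. By Lemma~\ref{lem:mult},
\[
 2^{-l[t]_+}\|S_lg\|_{\sA^t}\gtrsim
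 \begin{cases}\|\Delta_0S_lg\|_X&\text{if }t\le0,\\ \|\Delta_lS_lg\|_X&\text{if }t\ge0.\end{cases}
\]
Hence \eqref{eq:nec} holds, with a multiple of $C_0$, for the sign $-$ if $t\le0$
and for the sign $+$ if $t\ge0$. Proposition~\ref{prop:nec} gives the lower bound
in (d) and the necessity in (c). If $\omega$ is a unit vector, we get the lower
bound in (b).

\emph{Step 4: Necessity of \eqref{eq:cond}.} If $\Poi_j(\lambda)$ is bounded, then
\eqref{eq:one} with $K=\{\lambda\}$ and $l=0$ gives
\[
 \big\|(2^{h(t-\nu)}\Delta_hg)_h\big\|_{\ell^p(X)}\lesssim\|g\|_X .
\]
For every $h$ there is a Schwartz function $g\ne0$ with $\Delta_hg=g$. Hence
$t\le\nu$. If $t=\nu$, then the argument for \eqref{eq:diag} gives
$\|(\Delta_lg_l)_l\|_{\ell^p(X)}\lesssim\E\|G\|_X$. As the $S_l$ are uniformly
bounded, \eqref{eq:nec} holds for the sign $+$ and $\omega\equiv1$. So $p\in Q_+$
by Proposition~\ref{prop:nec}.
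\end{proof}

\begin{corollary}\label{cor:log}
Suppose that \eqref{eq:cond} holds and that $p\notin Q$.
\begin{enumerate}[(a)]
 \item Let $\theta\in\R$. The set
 \[
  \big\{\log^{-\theta}(2+|\lambda|)\,|\lambda|^{\kappa/2m}\Poi_j(\lambda):
  \lambda\in\Sigma_\phi,\ |\lambda|\ge\sigma\big\}
 \]
 is $\cR$-bounded if and only if $\theta>\frac1p-\frac1{q_*}$.
 \item If $q_*\in Q$, for instance if $E=\C^N$, then for $R\ge2$
 \[
  \cR\big(\{|\lambda|^{\kappa/2m}\Poi_j(\lambda):\lambda\in\Sigma_\phi,\
  \sigma\le|\lambda|\le\sigma R\}\big)\eqsim(\log R)^{\frac1p-\frac1{q_*}} .
 \]
\end{enumerate}
\end{corollary}
\begin{proof}
Note that $p\le q_*$. (a) By the contraction principle we may use
Theorem~\ref{thm:main}(d) with $\omega_l=(1+l)^{-\theta}$. If
$\theta>\frac1p-\frac1{q_*}$, then $\omega\in\ell^{q^\sharp}$ for $q\in Q$ close or
equal to $q_*$. If $\theta\le\frac1p-\frac1{q_*}$ and $p<q_*$, then
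$\omega\notin\ell^{q_*^\sharp}$. If $\theta\le0$ and $p=q_*$, then
Theorem~\ref{thm:main}(c) applies.

(b) Let $\omega$ be the indicator function of those $l$ for which $\Lambda_l$ meets
$\{|\lambda|\le\sigma R\}$. Their number is comparable to $\log R$.
\end{proof}

\begin{remark}\phantomsection
\begin{enumerate}[(a)]
 \item We have $p\in Q_-\cap Q_+$ if and only if $\sA^s$ has cotype $p$. One
 direction is Proposition~\ref{prop:suff}(c). Conversely, cotype $p$ implies
 \eqref{eq:nec} with $\omega\equiv1$ for both signs. So for $t=s$ the condition
 suggested in \cite[Remark 4.14]{H} is necessary and sufficient.
 \item For $t\ne s$ it is not necessary. If $0<t-s\le\nu$, there is no loss for
 $\sA^s=B^s_{p_0,1}(\R^{n-1},w;E)$, for every $p\geq1$ and every Banach space $E$.
 If $t-s<\min\{0,\nu\}$, there is no loss for $\sA^s=B^s_{2,\infty}(\R^{n-1})$ and
 $p=2$, although this space does not have finite cotype.
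 \item For the Lorentz spaces $L_{p_1,q_1}$ the condition is $q_1\in Q$, whatever
 the value of $p_1$. In particular there is never a loss in weak $L_{p_1}$;
 compare \cite{DLS}.
\end{enumerate}
\end{remark}

\section{Application to Boundary Value Problems}\label{sec:appl}

We first identify the boundary data for which the solution of \eqref{eq:BVP} has
a prescribed regularity. This sharpens \cite[Theorem 6.1]{H}.

\begin{theorem}
Let $\sA$ be one of the scales $H$, $B$, $F$. Let $\lambda\in\Sigma_\phi$,
$s,t\in\R$ and $g_1,\ldots,g_m\in\sA^s$. Then $u=\sum_j\Poi_j(\lambda)g_j$ belongs to
$\sB^k(\sA^t)$ if and only if $g_j\in B^{t-\nu_j}_{p_0,p}(\R^{n-1},w;E)$ for all $j$.
\end{theorem}
\begin{proof}
By \eqref{eq:bernstein} and \eqref{eq:block}, the condition on $g_j$ means that
$(2^{-h\nu_j}\Delta_hg_j)_h\in\ell^p(\sA^t)$. It is sufficient by \eqref{eq:one}.
Conversely, let $T_{h,\lambda}$ be the operator for the index $j$ from the proof of
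Proposition~\ref{prop:twosided}. By Lemma~\ref{lem:symbol}(b) we have
$\Delta_hT_{h,\lambda}u=\Delta_hg_j$. Hence
$2^{-hm_j}\|\Delta_hg_j\|_{\sA^t}\lesssim[u]_h$ for $h\geq1$, and
Proposition~\ref{prop:normal}(b) applies.
\end{proof}

Now let $\phi>\pi/2$ and consider
\[
\begin{aligned}
 \partial_{\mathrm{time}}u+\sigma u-A(D)u&=0&&\text{in }\R\times\R^n_+,\\
 B_{j'}(D)u&=\delta_{jj'}\,g&&\text{on }\R\times\R^{n-1}\quad(j'=1,\ldots,m).
\end{aligned}
\]
For $g\in\mathscr S(\R;\sA^s)$ the solution is
$u=\mathscr F^{-1}[\Poi_j(\sigma+i\,\cdot)\mathscr Fg]$, where $\mathscr F$ is the
Fourier transform in time. In \cite[Theorem 6.4 and Remark 6.5]{H} it is shown, for
Sobolev spaces in normal direction and $t-s<\nu$, that $u$ gains any number of
time derivatives less than $\kappa/2m$. For the Bessel potential scale in time,
the limiting case is obtained there if $p>\max\{p_0,q_0,q_E\}$. We can now decide
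exactly when it holds.

\begin{theorem}
Let $\phi>\pi/2$, $p_2\in(1,\infty)$ and $\alpha,\theta\in\R$. Suppose that
\eqref{eq:cond} holds and that $\sA^s$ and $\sB^k(\sA^t)$ are UMD spaces. Then
$g\mapsto u$ extends to a bounded operator
\[
 H^{\alpha}_{p_2}(\R;\sA^s)\to H^{\alpha+\theta}_{p_2}(\R;\sB^k(\sA^t))
\]
if and only if $\theta<\kappa/2m$, or $\theta=\kappa/2m$ and $p\in Q$.
\end{theorem}
\begin{proof}
The operator is bounded if and only if
$\sm(\eta)=\langle\eta\rangle^\theta\Poi_j(\sigma+i\eta)$ is a Fourier multiplier
from $L_{p_2}(\R;\sA^s)$ to $L_{p_2}(\R;\sB^k(\sA^t))$.

Suppose that the condition holds. By Theorem~\ref{thm:main}(c) or (d), the
operators $|\lambda|^\theta\Poi_j(\lambda)$ with $\lambda\in\Sigma_\phi$ and
$|\lambda|\ge\sigma/2$ form an $\cR$-bounded set. Apply Cauchy's formula on the
circles with center $\lambda=\sigma+i\eta$ and radius $\delta|\lambda|$, for a small
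fixed $\delta>0$. It shows that $\{\sm(\eta),\eta\sm'(\eta):\eta\in\R\}$ is
$\cR$-bounded. Between UMD spaces, this implies that $\sm$ is a multiplier by Weis'
theorem \cite{W}.

Conversely, let $\sm$ be a multiplier. Then the bounded continuous functions
$\varphi_0(\cdot/R)\sm$ are multipliers, uniformly in $R>0$. By the theorem of
Cl\'ement and Pr\"uss \cite{CP}, the $\cR$-bound of the range of such a function is
controlled by its multiplier norm. So the range of $\sm$ is $\cR$-bounded.
Theorem~\ref{thm:main}(b) gives $\theta\le\kappa/2m$. The line $\sigma+i\R$ meets
every $\Lambda_l$. Therefore $\theta=\kappa/2m$ implies $p\in Q$ by
Theorem~\ref{thm:main}(c).
\end{proof}

\begin{remark}
Consider the shifted heat equation with Dirichlet data in $L_{p_2}(\R;\sA^0)$, where
$p,p_0,q_0\in(1,\infty)$ and $E=\C$. For $\sA^0=L_{p_0}(\R^{n-1})$, the solution
operator maps into $H^{1/2p}_{p_2}(\R;L_p(\R_+;\sA^0))$ if and only if
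$p\ge\max\{2,p_0\}$. For $\sA^t=B^t_{p_0,q_0}(\R^{n-1})$ and $0<t\le1/p$, it maps into
$H^{1/2p-t/2}_{p_2}(\R;L_p(\R_+;\sA^t))$ if and only if $p\ge q_0$.
\end{remark}

\end{document}
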